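\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Nonconvex elliptic equations]{On Krylov's existence theorems for nonconvex fully nonlinear elliptic equations: a proof without finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Krylov on equations $H(v,Dv,D^2v,x)=0$ with $H$ neither convex nor concave. They are the $W^2_p$ estimate and the $W^2_p$ solvability under a relaxed convexity condition of VMO type, and the solvability in $C^{1,1}_{\loc}$ of the cut-off equation $\max(H[v],P[v]-K)=0$, which needs no such condition. The cut-off equation is solved by iterating Bellman equations that have classical solutions. Only standard facts about extremal operators and convex equations are used.
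\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about the Dirichlet problem
\begin{equation}\label{eq}
H[v](x):=H(v(x),Dv(x),D^2v(x),x)=0\ \text{ in }\Omega\text{ (a.e.)},\quad v=g\ \text{ on }\partial\Omega .
\end{equation}
Here $\Omega\subset\bR^d$ is bounded and open, and $H(u,x)$ is a measurable function of $x$ and $u=(u',u'')$. The variable $u'=(u'_0,\dots,u'_d)$ runs over $\bR^{d+1}$, and $u''$ over the space $\bS$ of symmetric $d\times d$ matrices. Krylov \cite{Kr17} proved three theorems on this problem, none of which asks $H$ to be convex or concave in $u''$. We reprove all three from the classical facts (A1)--(A5) listed in the Appendix.

For $a,M\in\bS$ write $a:M=\tr aM$ and $|M|^2=M:M$. For $\nu\in(0,1]$ put
$$
\bS_\nu=\{a\in\bS:\nu I\le a\le\nu^{-1}I\},\quad
P^+_\nu(M)=\max_{a\in\bS_\nu}a:M,\quad P^-_\nu(M)=\min_{a\in\bS_\nu}a:M .
$$
We call a function $\Phi$ on $\bS$ \emph{$\nu$-elliptic} if $\Phi(M)-\Phi(M')\le P^+_\nu(M-M')$ for all $M,M'$. Each such difference then equals $a:(M-M')$ for some $a\in\bS_\nu$. Mollification shows that the $\nu$-elliptic functions are exactly the Lipschitz functions with gradient in $\bS_\nu$. The maximum of two of them is again $\nu$-elliptic. Let $\cC_\nu$ be the set of convex $\nu$-elliptic functions vanishing at $0$.

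Fix $p>d$, $\delta,R_0\in(0,1]$, $K_0,K_F,\tau\ge0$, and a nonnegative $\bar G\in L_p(\Omega)$. The first two assumptions involve a parameter $\theta$ to be chosen.

\begin{assumption}\label{asG}
We have $H(u,x)=F(u'',x)+G(u,x)$, where
$$
|G(u,x)|\le\theta|u''|+K_0|u'|+\bar G(x).
$$
\end{assumption}

\begin{assumption}\label{asF}
The function $F(M,x)$ is measurable in $x$ and Lipschitz in $M$ with constant $K_F$, and $F(0,x)=0$. For any $z\in\Omega$ and $r\in(0,R_0]$ there is $\bar F=\bar F_{z,r}\in\cC_\delta$ such that, for every $M\in\bS$,
\begin{equation}\label{vmo}
\int_{\Omega\cap B_r(z)}|F(M,x)-\bar F(M)|\,dx\le(\theta|M|+\tau)\,|\Omega\cap B_r(z)| .
\end{equation}
\end{assumption}

No ellipticity of $H$ or $F$ is assumed in the first theorem.

\begin{theorem}\label{th1}
Let $\Omega\in C^{1,1}$ and $g\in W^2_p(\Omega)$. There is a constant $\theta=\theta(d,p,\delta,\Omega)\in(0,1]$ with the following property. Let Assumptions \ref{asG} and \ref{asF} hold with this $\theta$. Let $u$ solve \eqref{eq}, and suppose that $u\in W^2_d(\Omega)$ or, more generally, that $u\in C(\bar\Omega)\cap W^2_{d,\loc}(\Omega)$ and $Du\in L_p(\Omega)$. Then $u\in W^2_p(\Omega)$ and
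\begin{equation}\label{est}
\|u\|_{W^2_p(\Omega)}\le N\big(\|\bar G\|_{L_p(\Omega)}+\|g\|_{W^2_p(\Omega)}+\|u\|_{L_p(\Omega)}+\tau\big),
\end{equation}
where $N$ depends only on $d,p,\delta,K_0,K_F,R_0$, and $\Omega$.
\end{theorem}

For existence we add the following.

\begin{assumption}\label{asH}
The function $H$ is $\delta$-elliptic in $u''$ and nonincreasing in $u'_0$. There is an increasing continuous function $\omega$ with $\omega(0)=0$ such that $|H(u',u'',x)-H(v',u'',x)|\le\omega(|u'-v'|)$ for all values of the arguments.
\end{assumption}

\begin{theorem}\label{th2}
Let $\Omega\in C^{1,1}$, and let Assumptions \ref{asG}--\ref{asH} hold with $\theta=\theta(d,p,\delta/2,\Omega)$ from Theorem \ref{th1}. Then for any $g\in W^2_p(\Omega)$ problem \eqref{eq} has a solution in $W^2_p(\Omega)$.
\end{theorem}

To state the third theorem, take $\nu\in(0,\delta/2]$ and a compact convex set $\cA$ with $\bS_{\delta/2}\subset\cA\subset\bS_\nu$, and put
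$$
P(M)=\max_{a\in\cA}a:M,\qquad \rho(x)=\dist(x,\partial\Omega).
$$
Note that $a+b\in\bS_{\delta/2}$ if $a\in\bS_\delta$, $b\in\bS$, and $|b|\le\delta/2$. Hence
\begin{equation}\label{gap}
P^+_\delta(M)+(\delta/2)|M|\le P(M).
\end{equation}
For a constant $K\ge0$ the \emph{cut-off problem} is
\begin{equation}\label{cut}
\max(H[v],P[v]-K)=0\ \text{ in }\Omega\text{ (a.e.)},\quad v=g\ \text{ on }\partial\Omega .
\end{equation}

\begin{theorem}\label{th3}
Let $\Omega$ satisfy a uniform exterior ball condition, and let $g\in C^{1,1}(\bR^d)$. Suppose that Assumption \ref{asH} holds and that
$$
\bar H:=\sup_{u',x}\big(|H(u',0,x)|-K_0|u'|\big)<\infty .
$$
Put $\mu=\bar H+K+\|g\|_{C^{1,1}(\bR^d)}$.

{\rm(i)} Problem \eqref{cut} has a solution $v\in C(\bar\Omega)\cap C^{1,1}_{\loc}(\Omega)$ such that
\begin{equation}\label{cutest}
|v|\le\sup_{\partial\Omega}|g|+N_0\bar H,\qquad |Dv|+\rho|D^2v|\le N\mu\quad\text{in }\Omega\text{ (a.e.)},
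\end{equation}
where $N_0=N_0(d,\nu,K_0,\diam\Omega)$ and $N=N(d,\delta,\nu,K_0,\Omega)$.

{\rm(ii)} If $\Omega\in C^{1,1}$, any such solution satisfies $\|v\|_{W^2_p(\Omega)}\le N_p\mu$, where $N_p=N_p(p,d,\delta,\nu,K_0,\Omega)$.
\end{theorem}

\begin{remark}
These are Theorems 1.1, 1.2, and 1.4 of \cite{Kr17} in slightly more general form. In place of \eqref{vmo}, that paper requires the mean over $\Omega\cap B_r(z)$ of $\sup_{t>t_0}t^{-1}|F(tM,x)-\bar F(tM)|$ to be at most $\theta$ for $|M|=1$. This implies \eqref{vmo} with $\tau=(K_F+\sqrt d/\delta)t_0$. Our $\theta$ plays the roles of both $\theta$ and $\hat\theta$ there. Since $\cC_\delta\subset\cC_{\delta/2}$, the value $\theta(d,p,\delta/2,\Omega)$ serves in both Theorems \ref{th1} and \ref{th2}. Finally, the operator $P$ of \cite{Kr17} corresponds to a particular polytope $\cA\supset\bS_{\delta/4}$, with $\nu=\nu(d,\delta)$.
\end{remark}

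\begin{remark}
In \cite{Kr17} assertion (ii) is stated under the exterior ball condition alone, but it is derived from a theorem of \cite{DKL} on smooth domains. Some smoothness is indeed necessary. Take $d=2$, $H[v]=\Delta v+1$, $g=0$, and $1<\gamma<2-2/p$. Let $\Omega$ be the convex sector $\{0<r<1,\ 0<\phi<\pi/\gamma\}$. Any solution of \eqref{cut} has $\Delta v\le-1$, so by comparison $v\ge\frac14(r^\gamma-r^2)\sin\gamma\phi$. If $v$ were in $W^2_p(\Omega)\subset C^{1,1-2/p}(\bar\Omega)$, we would have $Dv(0)=0$ and $v=O(r^{2-2/p})$, which is impossible.
\end{remark}

The cut-off equation was introduced in \cite{Kr12} and applied to Sobolev solvability in \cite{Kr13}; see also the monograph \cite{Kr18}. The reason to expect Theorem \ref{th3} is explained in \cite{Kr17}. Where $D^2v$ is large, \eqref{cut} reduces to the convex equation $P[v]=K$, and there pure second derivatives obey a maximum principle. The obstacle is that $v$ is not known to be smooth enough for this argument.

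The proofs known to us get round this by finite differences. In \cite{Kr17} the operator is rewritten in terms of pure second derivatives following \cite{Kr11}, and a discrete second-order estimate is taken from \cite{Kr12}. Several auxiliary assumptions are then removed one at a time with the help of \cite{Kr13.1}. The estimate \eqref{est} is deduced from \cite{Kr13}.

We approximate \eqref{cut} instead by \emph{convex} equations. The inequality
$$
H(M,x)\le H(M_0,x)+P^+_\delta(M-M_0)
$$
has a right side that is convex in $M$, and it is an equality at $M=M_0$. We take for $M_0$ the Hessian of the previous approximation, truncated and mollified. The resulting Bellman equation still reduces to $P[v]=K$ for large Hessians, and it has a $C^2$ solution. For $C^2$ functions the maximum principle argument takes a few lines, and the approximations decrease up to summable errors. Lower-order terms are added afterwards by Schauder's theorem.

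The iteration is a form of Howard's policy iteration \cite{Ho}. It was adapted to discrete Isaacs equations in \cite{BMZ}, and with summable errors in \cite{SZ}. It was used in \cite{IRZ} to construct strong solutions of semilinear Isaacs equations. Lemma \ref{interior} follows the usual proof of the $C^{1,1}$ estimate for convex equations \cite[Chapter 6]{CC}. A deeper result of the same kind, for $W^2_d$ functions, is due to Figalli and Shahgholian \cite{FS}; we do not need it.

Our proof of Theorem \ref{th1} follows the scheme of Caffarelli \cite{Ca,CC}, which Winter \cite{Wi} extended to the boundary. Pimentel and Teixeira \cite{PT} and Huang \cite{Hu} obtained related interior estimates for operators that are convex, or nearly so, at infinity. What lets the scheme work under Assumption \ref{asF} is Lemma \ref{linear}, which extracts the required ellipticity from \eqref{vmo}. The maximal function we use is of the type studied in \cite{DS}. The passage from Theorems \ref{th1} and \ref{th3} to Theorem \ref{th2} is Krylov's.

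Section \ref{s2} contains four simple lemmas. Theorem \ref{th3}\,(i) is proved in Sections \ref{s3} and \ref{s4}, and Theorem \ref{th1}, independently, in Section \ref{s5}. The two are combined in Section \ref{s6}.

\section{Some consequences of the classical estimates}\label{s2}

The first two lemmas are used to pass to the limit in nonlinear equations.

\begin{lemma}\label{measure}
Let $w_n\in W^2_{d,\loc}(\Omega)$ tend to $0$ locally uniformly, and let $P^-_\nu[w_n]\le f_n$, where $f_n\to0$ in $L_{d,\loc}(\Omega)$. Then $D^2w_n\to0$ in measure on compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
Fix $t>0$ and a compact subset. By (A3), $D^2w_n\ge-2tI$ on it outside a set whose measure tends to $0$. Where this inequality holds,
$$
\nu|D^2w_n+2tI|\le P^-_\nu(D^2w_n+2tI)\le f_n+2td/\nu .
$$
Since $t$ is arbitrary, the assertion follows.
\end{proof}

\begin{lemma}\label{limit}
Let $E(M,x)$ be $\nu$-elliptic in $M$ and measurable in $x$. Let $u_n$ be bounded in $W^2_{p,\loc}(\Omega)$ and converge locally uniformly to $u$. If $E[u_n]\to0$ in $L_{d,\loc}(\Omega)$, then $E[u]=0$ (a.e.).
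\end{lemma}

\begin{proof}
We have $P^-_\nu[u_n-u_m]\le|E[u_n]|+|E[u_m]|$. Lemma \ref{measure}, applied with arbitrary $m=m(n)\ge n$, shows that $D^2u_n$ is locally a Cauchy sequence in measure. Being bounded in $L_{p,\loc}$, it converges in $L_{d,\loc}$, necessarily to $D^2u$. Hence $E[u_n]-E[u]\to0$ in $L_{d,\loc}$.
\end{proof}

In the next two lemmas $v\in C(\bar\Omega)\cap W^2_{d,\loc}(\Omega)$ and $v=g$ on $\partial\Omega$.

\begin{lemma}\label{sup}
Let $E(u,x)$ satisfy Assumption \ref{asH} with $\nu$ in place of $\delta$, and let $|E(u',0,x)|\le K_0|u'|+f(x)$. Suppose that $E(\sigma v,\sigma Dv,D^2v,x)=0$ for some function $\sigma$ with values in $[0,1]$. Then
$$
|v|\le\sup_{\partial\Omega}|g|+N(d,\nu,K_0,\diam\Omega)\|f\|_{L_d(\Omega)} .
$$
\end{lemma}

\begin{proof}
On the set $\{v>0\}$ we have
$$
0\le P^+_\nu[v]+E(0,\sigma Dv,0,x)\le P^+_\nu[v]+K_0|Dv|+f .
$$
Apply (A1) on this set, and argue in the same way for $-v$.
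\end{proof}

\begin{lemma}\label{barrier}
Let $\Omega$ satisfy a uniform exterior ball condition, and let $m\ge\|g\|_{C^{1,1}(\bR^d)}$. Suppose that at almost every point $|a:D^2v|\le K_0|Dv|+m$ for some $a\in\bS_\nu$. Then $|v-g|\le N(d,\nu,K_0,\Omega)\,m\rho$.
\end{lemma}

\begin{proof}
Given $y\in\Omega$, take an exterior ball $B_r(x_0)$ touching $\partial\Omega$ at a point nearest to $y$. The function $\psi(x)=r^{-\beta}-|x-x_0|^{-\beta}$ satisfies
\begin{equation}\label{psi}
P^+_\nu[\psi]+K_0|D\psi|\le-\beta|x-x_0|^{-\beta-2}\big((\beta+2)\nu-d/\nu-K_0|x-x_0|\big).
\end{equation}
For large $\beta$ the right side is at most $-1/N$ in $\Omega$. So (A1) gives $\pm(v-g)\le Nm\psi$ in $\Omega$, and $\psi(y)\le N\rho(y)$.
\end{proof}

\section{Equations of cut-off type without lower-order terms}\label{s3}

In this section and the next, $\Omega$, $g$, $P$, and $K$ are as in Theorem \ref{th3}. By $N$ we denote constants depending only on $d,\delta,\nu,K_0$, and $\Omega$.

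\begin{lemma}\label{interior}
Let $R\ge K$, and let $v\in C^2(B_r(x_0))$ be bounded. Suppose that $P[v]\le K$, with equality wherever $|D^2v|>R$. Then
$$
|D^2v|\le N\big(R+r^{-2}\osc_{B_r(x_0)}v\big)\quad\text{in }B_{r/2}(x_0).
$$
\end{lemma}

\begin{proof}
We may assume that the ball is $B_1$ and that $v(0)=0$. By \eqref{gap},
\begin{equation}\label{lap}
\Delta v+(\delta/2)|D^2v|\le K .
\end{equation}
Multiply by a cut-off function and integrate $\Delta v$ by parts twice. This gives
$$
\int_{B_{3/4}}|D^2v|\,dx\le N(K+\osc v).
$$

Fix a unit vector $e$ and $\varepsilon>0$. Take $s>0$ so small that
$$
\Delta_sv(x):=s^{-2}\big(v(x+se)-2v(x)+v(x-se)\big)
$$
differs from $D_{ee}v$ by less than $\varepsilon$ in $B_{3/4}$, and put $w=-\Delta_sv-R-\varepsilon$. If $x\in B_{3/4}$ and $w(x)>0$, then $D_{ee}v(x)<-R$. Hence $a:D^2v(x)=K$ for some $a\in\cA$, while $a:D^2v(x\pm se)\le K$. Therefore $a:D^2w(x)\ge0$.

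It follows that the $C^2$ function $w_+^3$ satisfies $P^+_\nu[w_+^3]\ge0$ in $B_{3/4}$. Also $w_+\le|D^2v|$. By (A2) with $q=1/3$,
$$
\sup_{B_{1/2}}w_+\le N\int_{B_{3/4}}w_+\,dx\le N(K+\osc v).
$$
Letting $\varepsilon\downarrow0$, we get $-D_{ee}v\le N(R+\osc v)$ in $B_{1/2}$ for every $e$. This bounds $-\Delta v$ from above, and \eqref{lap} then bounds $|D^2v|$.
\end{proof}

\begin{lemma}\label{frozen}
Let $H=H(M,x)$ be $\delta$-elliptic in $M$ and measurable in $x$, and let $|H(0,x)|\le h$ for a constant $h$. Then \eqref{cut} has a unique solution $v\in C(\bar\Omega)\cap C^{1,1}_{\loc}(\Omega)$. It satisfies
\begin{equation}\label{bd}
|v-g|\le N\big(h+K+\|g\|_{C^{1,1}(\bR^d)}\big)\rho
\end{equation}
and, for every ball $B_r(x_0)\subset\Omega$,
\begin{equation}\label{int}
|D^2v|\le N\big(h+K+r^{-2}\osc_{B_r(x_0)}v\big)\quad\text{in }B_{r/2}(x_0).
\end{equation}
\end{lemma}

\begin{proof}
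Uniqueness follows from (A1). Put $E(M,x)=\max(H(M,x),P(M)-K)$ and $R=2(h+K)/\delta$. By \eqref{gap},
\begin{equation}\label{large}
H(M,x)\le H(0,x)+P^+_\delta(M)\le P(M)-K\quad\text{if }|M|\ge R .
\end{equation}

\emph{Step 1: the iteration.} Start from $u_0=0$. Given $u_j\in C^2(\Omega)$, define
\begin{gather*}
M_j=D^2u_j\,I_{|D^2u_j|\le R},\qquad b_j(x)=H(M_j(x),x),\\
E_j(M,x)=\max\big(b_j(x)+P^+_\delta(M-M_j(x)),\,P(M)-K\big).
\end{gather*}
Then
\begin{equation}\label{touch}
E_j\ge E,\qquad E_j[u_j]=E[u_j].
\end{equation}
The inequality is the ellipticity of $H$. The equality is obvious where $|D^2u_j|\le R$. Elsewhere both sides equal $P[u_j]-K$ by \eqref{large}.

The functions $M_j$ and $b_j$ are bounded by $N(h+K)$. Extend them by zero, mollify them, and let $\tilde E_j$ be the operator that results. We choose the mollification so fine that
$$
|\tilde E_j(M,x)-E_j(M,x)|\le e_j(x)\ \text{ for all }M,\qquad\|e_j\|_{L_d(\Omega)}\le2^{-j}.
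$$
The operator $\tilde E_j$ is a countable supremum of the kind in (A4). So there is $u_{j+1}\in C^2(\Omega)\cap C(\bar\Omega)$ with $\tilde E_j[u_{j+1}]=0$ in $\Omega$ and $u_{j+1}=g$ on $\partial\Omega$.

\emph{Step 2: estimates.} The first entry of the maximum defining $\tilde E_j$ is at most $P^+_\delta(M)+N(h+K)$. By \eqref{gap}, $\tilde E_j(M,x)=P(M)-K$ for $|M|\ge R'$, where $R'=N(h+K)\ge K$ does not depend on $j$. Thus, for $j\ge1$, we have $P[u_j]\le K$, with equality wherever $|D^2u_j|>R'$. In particular, $|P[u_j]|\le N(h+K)$. By Lemmas \ref{barrier} and \ref{interior}, these $u_j$ satisfy \eqref{bd} and \eqref{int}. So they are bounded and equicontinuous in $\bar\Omega$, and bounded in $C^{1,1}_{\loc}(\Omega)$.

\emph{Step 3: convergence.} Let $j\ge1$ and $w_j=u_j-u_{j+1}$. By \eqref{touch},
$$
E_j[u_j]=E[u_j]\le E_{j-1}[u_j]\le e_{j-1},\qquad|E_j[u_{j+1}]|\le e_j .
$$
Hence $P^-_\nu[w_j]\le e_{j-1}+e_j$, and (A1) gives $u_{j+1}\le u_j+N2^{-j}$. The bounded sequence $u_j+2N2^{-j}$ is therefore nonincreasing. So the whole sequence $u_j$ converges, uniformly by equicontinuity, to a function $v$. This function satisfies \eqref{bd} and \eqref{int}.

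Since $w_j\to0$ uniformly, Lemma \ref{measure} shows that
$$
|E[u_j]|=|E_j[u_j]|\le N|D^2w_j|+e_j\to0
$$
locally in measure. The functions $E[u_j]$ are locally uniformly bounded, so they tend to $0$ in $L_{d,\loc}$. By Lemma \ref{limit}, $E[v]=0$.
\end{proof}

\section{Proof of Theorem \ref{th3}\,{\rm(i)}}\label{s4}

Put $E(u,x)=\max(H(u,x),P(u'')-K)$. This function satisfies Assumption \ref{asH} with $\nu$ in place of $\delta$, and
\begin{equation}\label{E0}
|E(u',0,x)|\le|H(u',0,x)|\le\bar H+K_0|u'| .
\end{equation}
For $k>0$ let $X$ be the closed convex set of $\xi\in L_d(\Omega;\bR^{d+1})$ with $|\xi|\le k$. Let $\pi$ be the radial projection of $\bR^{d+1}$ onto the closed ball of radius $k$. For $\xi\in X$, Lemma \ref{frozen} gives a unique solution $v_\xi$ of
$$
E(\xi(x),D^2v,x)=0\ \text{ in }\Omega,\qquad v=g\ \text{ on }\partial\Omega .
$$
Define $T:X\to X$ by $T\xi=\pi(v_\xi,Dv_\xi)$.

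The functions $v_\xi$ are bounded in $C^{1,1}_{\loc}(\Omega)$, so $T(X)$ is precompact. By (A1),
$$
|v_\xi-v_\zeta|\le N\|\omega(|\xi-\zeta|)\|_{L_d(\Omega)} .
$$
Together with the $C^{1,1}_{\loc}$ bound, this shows that $T$ is continuous. By Schauder's theorem $T$ has a fixed point $\xi$. Write $v=v_\xi$, so that $\xi=\sigma\,(v,Dv)$ with $0<\sigma(x)\le1$.

We now estimate $v$ independently of $k$. Lemma \ref{sup} and \eqref{E0} give the first estimate in \eqref{cutest}. The equation then yields $|a:D^2v|\le K_0|Dv|+N\mu$ with $a\in\bS_\nu$, so $|v-g|\le N\mu\rho$ by Lemma \ref{barrier}.

Let $m=\sup|\xi|\le k$. Fix $x\in\Omega$ and put $r=\rho(x)$. The oscillation of $v$ in $B_r(x)$ is at most $N\mu r$. So \eqref{int}, with $h=\bar H+K_0m$, gives
\begin{equation}\label{hess}
r|D^2v|\le N(\mu+m)\quad\text{in }B_{r/2}(x).
\end{equation}
By Taylor's formula on segments of length $\varepsilon r$, where $\varepsilon<1/2$,
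$$
|Dv(x)|\le N\mu/\varepsilon+N\varepsilon(\mu+m).
$$
Choosing $\varepsilon$ small, we get $|(v,Dv)|\le N_1\mu+m/2$, with $N_1$ independent of $k$. Since $|\xi|\le|(v,Dv)|$, it follows that $m\le2N_1\mu$ and $|(v,Dv)|\le2N_1\mu$.

Take $k>2N_1\mu$. Then $\xi=(v,Dv)$, so $v$ solves \eqref{cut}, and \eqref{hess} completes the proof of \eqref{cutest}.\qed

\section{Proof of Theorem \ref{th1}}\label{s5}

If $u\in W^2_d(\Omega)$, then $u\in C(\bar\Omega)$ and $Du\in L_p(\Omega)$ by Sobolev's embedding. The function $w=u-g$ satisfies $|F[w]|\le\theta|D^2w|+f$ with
$$
f=\bar G+(K_F+1)|D^2g|+K_0(|u|+|Du|)+|Dw|+\tau\in L_p(\Omega).
$$
We rename $w$ as $u$ and set $f=0$ outside $\Omega$. Thus
\begin{equation}\label{ineq}
|F[u]|\le\theta|D^2u|+f,\quad f\ge|Du|+\tau\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
It suffices to deduce from \eqref{ineq} and Assumption \ref{asF} that
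\begin{equation}\label{goal}
\|D^2u\|_{L_p(\Omega)}\le N\big(\|f\|_{L_p(\Omega)}+\sup_\Omega|u|\big).
\end{equation}
Indeed, \eqref{est} then follows from the interpolation inequality
$$
\sup|u|+\|u\|_{W^1_p}\le\varepsilon\|D^2u\|_{L_p}+N_\varepsilon\|u\|_{L_p}.
$$

We first linearize \eqref{ineq} about an arbitrary matrix.

\begin{lemma}\label{linear}
If $\theta\le\delta/4$, then for almost every $x\in\Omega$ and all $M\in\bS$,
$$
\min_{a\in\bS_{\delta/2}}\big|F(M,x)+a:(D^2u(x)-M)\big|\le3\theta|M|+3f(x).
$$
\end{lemma}

\begin{proof}
By \eqref{vmo} and the ellipticity of $\bar F$, the mean of $F(M',\cdot)-F(M,\cdot)$ over any small ball in $\Omega$ is at most
$$
P^+_\delta(M'-M)+\theta(|M|+|M'|)+2\tau .
$$
By Lebesgue's theorem, the same bound holds for $F(M',x)-F(M,x)$ at almost every $x$. This is true first for a countable dense set of pairs $M,M'$, and then for all pairs by continuity. Use the bound for the pair $M,D^2u(x)$ in both orders. Together with \eqref{ineq}, it gives $a\in\bS_\delta$ such that
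\begin{align*}
|F(M,x)+a:(D^2u-M)|&\le2\theta|D^2u|+\theta|M|+f+2\tau\\
&\le2\theta|D^2u-M|+3\theta|M|+3f .
\end{align*}
The first term on the right is removed by adding to $a$ a suitable matrix of norm at most $2\theta\le\delta/2$.
\end{proof}

For $z\in\Omega$ and $r>0$ define
$$
u^\#(z,r)=r^{-2}\inf_\ell\sup_{\Omega\cap B_r(z)}|u-\ell|,\qquad u^\#(z)=\sup_{r>0}u^\#(z,r),
$$
where $\ell$ runs over affine functions. Clearly,
\begin{equation}\label{mono}
s^2u^\#(y,s)\le r^2u^\#(z,r)\le\sup|u|\quad\text{if }B_s(y)\subset B_r(z).
\end{equation}
In particular, $u^\#(z)$ is lower semicontinuous. Also $|D^2u|\le N(d)u^\#$ at every point where $u$ has a second-order Taylor expansion, and so almost everywhere.

\begin{lemma}\label{density}
There is $N_1=N_1(d,\delta)\ge4$ such that for every $\varepsilon>0$ there is $\eta=\eta(\varepsilon,d,\delta,\Omega)\in(0,\delta/4]$ with the following property. Let $\theta\le\eta$, $z\in\Omega$, $\lambda>0$, and $0<r\le\min(\eta,R_0)$. Suppose that
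\begin{equation}\label{hyp}
u^\#(z,s)\le\lambda\ \text{ for all }s\ge r/4,\qquad\int_{B_r(z)}f^d\,dx\le(\eta\lambda r)^d .
\end{equation}
Then $|\{x\in\Omega\cap B_{r/4}(z):u^\#(x)>N_1\lambda\}|\le\varepsilon r^d$.
\end{lemma}

\begin{proof}
The constant $N_1$ will be specified in Step 4. Suppose that for some $\varepsilon$ the assertion fails along a sequence $\eta_n\to0$. All the data except $d,\delta$, and $\Omega$ may depend on $n$, and we pass to subsequences freely. In this proof $N=N(d,\delta)$. Put
$$
\Omega_n=\frac{\Omega-z}{r},\quad D_n=\Omega_n\cap B_1,\quad U_n(y)=\frac{u(z+ry)}{\lambda r^2},\quad f_n(y)=\frac{f(z+ry)}{\lambda}.
$$
By \eqref{hyp}, $\|f_n\|_{L_d(B_1)}\le\eta_n$, and there are affine $\ell_n$ with $|U_n-\ell_n|\le5$ in $\Omega_n\cap B_2$.

\emph{Step 1: normalization.} If $B_1\subset\Omega_n$ for all $n$, put $D=B_1$ and $u_n=U_n-\ell_n$, and omit everything said below about the boundary.

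Otherwise, rotate the coordinates so that a point of $\partial\Omega_n$ nearest to $0$ is $-c_ne_d$, where $c_n\to c\in[0,1]$. Put $D=B_1\cap\{y_d>-c\}$. Since $\Omega\in C^{1,1}$, in $B_2$ the set $\Omega_n$ is given by $y_d>\chi_n(y')$, where $y'=(y_1,\dots,y_{d-1})$ and $|\chi_n+c_n|\le N_\Omega r$. Fix $\zeta\in C_0^\infty(B_{1/4}(e_d/2))$ with integral $1$. Since $r|DU_n|\le f_n$,
$$
r|D\ell_n|=r\Big|\int\zeta\,DU_n\,dy+\int(U_n-\ell_n)D\zeta\,dy\Big|\le N(\eta_n+r)\to0 .
$$
Put $\ell_n^*(y)=\ell_n(y',-c_n)$. At the points $(y',\chi_n(y'))$ with $|y'|\le1$ we have $U_n=0$, $|\ell_n|\le5$, and $|\ell_n-\ell_n^*|\le N_\Omega r|D\ell_n|\to0$. Hence $|\ell_n^*|\le6$ in $B_1$ for large $n$, and $u_n:=U_n-\ell_n+\ell_n^*$ satisfies
\begin{equation}\label{norm}
|u_n|\le11\ \text{ in }D_n,\qquad\sup_{\partial\Omega_n\cap\bar B_1}|u_n|\to0 .
\end{equation}

\emph{Step 2: the approximate equation.} The functions $\bar F_{z,r}(\lambda M)/\lambda$ belong to $\cC_\delta$, so we may assume that they converge locally uniformly to some $\Phi\in\cC_\delta$. For $y\in D_n$ put $F_n(M,y)=F(\lambda M,z+ry)/\lambda$ and
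$$
e_n(M,y)=\min_{a\in\bS_{\delta/2}}\big|\Phi(M)+a:(D^2u_n(y)-M)\big| .
$$
By Lemma \ref{linear},
$$
e_n(M,y)\le|F_n(M,y)-\Phi(M)|+3\eta_n|M|+3f_n(y).
$$
By \eqref{vmo} and the inequality $\tau\le f$, the integral of the right side over $D_n$ tends to $0$ for each $M$. Moreover, $e_n$ is Lipschitz in $M$ with constant $N$, and $e_n(0,y)\le3f_n(y)$. Using a finite net of matrices, we see that $\max_{|M|\le k}e_n(M,\cdot)$ tends to $0$ in $L_1$. As it is bounded by $3f_n+Nk$,
\begin{equation}\label{small}
\big\|\max_{|M|\le k}e_n(M,\cdot)\big\|_{L_d(D_n)}\to0\quad\text{for every }k .
\end{equation}

\emph{Step 3: the limit.} Taking $M=0$, we have $P^-_{\delta/2}[u_n]\le3f_n$ and $P^+_{\delta/2}[u_n]\ge-3f_n$. By (A2) we may assume that $u_n\to v$ locally uniformly in $D$.

The function $v$ is a viscosity solution of $\Phi(D^2v)=0$. Indeed, let $\phi$ be a quadratic polynomial with Hessian $M$ such that $v-\phi$ has a strict local maximum in $D$. If $\Phi(M)<0$, then $P^+_{\delta/2}[u_n-\phi]\ge-e_n(M,\cdot)$. Applying (A1) in a small ball and letting $n\to\infty$ contradicts the strictness of the maximum. Minima are treated in the same way.

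To control $u_n$ near the plane $\{y_d=-c\}$, take a point $y^0$ of this plane with $|y^0|\le7/8$, and put $\psi(y)=1-|y-y^0+e_d|^{-\beta}$. By \eqref{psi}, $P^+_{\delta/2}[\psi]\le0$ for a suitable $\beta=\beta(d,\delta)$. Also $\psi\ge-o(1)$ in $\bar D_n$, and $\psi\ge1/N$ on $\bar D_n\cap\partial B_1$. So \eqref{norm} and (A1) give $|u_n|\le N\psi+o(1)$ in $D_n$, uniformly in $y^0$. Taking for $y^0$ the projection of $y$, we obtain
\begin{equation}\label{flat}
|u_n(y)|\le N|y_d+c|+o(1)\quad\text{in }D_n\cap B_{3/4}.
\end{equation}
(If the projection lies outside $\bar B_{7/8}$, then $|y_d+c|\ge1/8$ and \eqref{flat} is trivial.)

Thus $v$ vanishes continuously on the flat part of $\partial D$ in $B_{3/4}$. By (A5), $v\in C^2(D)$ and $|D^2v|\le N$ in the convex set $D\cap B_{1/2}$. Extend $v$ from this set to a $C^{1,1}$ function on $B_{1/2}$ with $|D^2v|\le N_2=N_2(d,\delta)$, and put $w_n=u_n-v$. By \eqref{flat} and the local uniform convergence, $w_n\to0$ uniformly in $D_n\cap B_{1/2}$. Since $\Phi(D^2v)=0$, \eqref{small} gives
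\begin{equation}\label{wn}
\min_{a\in\bS_{\delta/2}}|a:D^2w_n|=e_n(D^2v,\cdot)\to0\quad\text{in }L_{d,\loc}(D\cap B_{1/2}).
\end{equation}

\emph{Step 4: conclusion.} Put $N_1=N_2+4$. Let $\Gamma$ be the set of $y\in D\cap\bar B_{1/4}$ at distance at least $4\sigma$ from $\partial D$. Choose $\sigma\in(0,1/8)$ so small that $|(D_n\cap B_{1/4})\setminus\Gamma|\le\varepsilon/2$ for large $n$. Cover $\Gamma$ by finitely many balls of radius $\sigma$ centered in $\Gamma$. In the doubled balls apply (A3) to $\pm w_n$ with $t=1$, using \eqref{wn}.

We find that, outside a set of measure $o(1)$, $w_n$ is touched at each $y\in\Gamma$ by a paraboloid from below and by another from above. The affine parts of the two must coincide. So $|w_n-\ell|\le|\cdot-\,y|^2$ in $B_\sigma(y)$ for an affine $\ell$. For such $y$ and large $n$ we have, with $\#$ taken relative to $\Omega_n$,
$$
w_n^\#(y,s)\le1\quad\text{for all }s\le1/4 .
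$$
For $s\le\sigma$ this has just been shown, and for $s>\sigma$ it follows from the uniform convergence of $w_n$. Hence $U_n^\#(y,s)\le N_2+1$ for $s\le1/4$. For $s\ge1/4$ we have $B_s(y)\subset B_{2s}$, so $U_n^\#(y,s)\le4$ by \eqref{mono} and \eqref{hyp}.

Thus, for large $n$, $u^\#(z+ry)=\lambda U_n^\#(y)\le N_1\lambda$ on $D_n\cap B_{1/4}$ outside a set of measure at most $\varepsilon$. This is the desired contradiction.
\end{proof}

We can now prove \eqref{goal}. Let $\varepsilon>0$, to be chosen below. Take $\eta$ from Lemma \ref{density} and put $\theta=\eta$. Fix $r_0\in(0,\min(\eta,R_0)]$ such that $|\Omega\cap B_s(z)|\ge|B_s|/3$ for $z\in\Omega$ and $s\le r_0$. Put
$$
\cM(z)=\sup_{r>0}r^{-d}\int_{B_r(z)}f^d\,dx,\qquad\lambda_0=400\,r_0^{-2}\sup|u| .
$$
For $\lambda>\lambda_0$ let $\Gamma_\lambda$ be the set of $z\in\Omega$ with $u^\#(z)>N_1\lambda$ and $\cM(z)\le(\eta\lambda)^d$.

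For $z\in\Gamma_\lambda$ the set $\{s:u^\#(z,s)>\lambda\}$ is nonempty, and by \eqref{mono} it is bounded by $r_0/20$. Choose an element $s_z$ of it greater than half of its supremum. Then \eqref{hyp} holds with $r=20s_z$. Also, by \eqref{mono}, $u^\#>\lambda/4$ in $\Omega\cap B_{s_z}(z)$.

By Vitali's lemma there are disjoint balls $B_{s_i}(z_i)$ of this family such that the balls $B_{5s_i}(z_i)$ cover $\Gamma_\lambda$. Lemma \ref{density} gives
$$
|\Gamma_\lambda|\le\varepsilon\sum_i(20s_i)^d\le N_3\varepsilon\,|\{u^\#>\lambda/4\}|,\qquad N_3=N_3(d).
$$
Therefore, for $\lambda>\lambda_0$,
$$
|\{u^\#>N_1\lambda\}|\le N_3\varepsilon\,|\{u^\#>\lambda/4\}|+|\{\cM>(\eta\lambda)^d\}| .
$$
Multiply by $p\lambda^{p-1}$, integrate over $(\lambda_0,k)$, and use the Hardy--Littlewood theorem in $L_{p/d}$. For the finite quantity $J_k=\int_\Omega\min(u^\#,N_1k)^p\,dx$ we get
$$
N_1^{-p}J_k\le\lambda_0^p|\Omega|+4^pN_3\varepsilon J_k+N\|f\|^p_{L_p(\Omega)} .
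$$
Choose $\varepsilon=(4N_1)^{-p}/(2N_3)$, absorb the middle term, and let $k\to\infty$. This proves \eqref{goal}, and with it Theorem \ref{th1}.\qed

\section{Proof of Theorems \ref{th2} and \ref{th3}\,{\rm(ii)}}\label{s6}

\begin{proof}[Proof of Theorem \ref{th3}\,{\rm(ii)}]
By \eqref{cutest}, $|H(v,Dv,0,x)|\le N\mu$. So \eqref{large} shows that $P[v]=K$ wherever $|D^2v|\ge N\mu$, with a larger $N$. Hence $f:=P[v]$ satisfies $|f|\le N\mu$ in all of $\Omega$. Apply Theorem \ref{th1} to the equation $P[v]-f=0$, with $F=\bar F=P$, $\tau=0$, $R_0=1$, and $\nu$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Replace $H(u,x)$ with $H(u+(g,Dg,D^2g)(x),x)$, keeping the same $F$. This only adds $N(|g|+|Dg|+|D^2g|)$ to $\bar G$, so we may assume that $g=0$. Take $P=P^+_{\delta/2}$, and for $n\ge1$ put
\begin{gather*}
H_n(u,x)=H(u,x)-H(0,x)I_{\bar G(x)>n},\\
E_n=\max(H_n,P-n),\qquad F_n=\max(F,P-n).
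\end{gather*}
Since $|H(0,x)|\le\bar G(x)$, we have $|H_n(u',0,x)|\le n+\omega(1)(1+|u'|)$. So Theorem \ref{th3}\,(i), with $\omega(1)$ in place of $K_0$, gives $v_n\in C(\bar\Omega)\cap C^{1,1}_{\loc}(\Omega)$ with bounded gradient such that $E_n[v_n]=0$ in $\Omega$ and $v_n=0$ on $\partial\Omega$.

The function $\bar F_n=\max(\bar F,P-n)$ belongs to $\cC_{\delta/2}$, and
$$
|F_n-\bar F_n|\le|F-\bar F|,\qquad|E_n-F_n|\le\theta|u''|+K_0|u'|+2\bar G,\qquad F_n(0,x)=0 .
$$
Thus $E_n$ satisfies Assumptions \ref{asG} and \ref{asF} uniformly in $n$, with $\delta/2$ in place of $\delta$. By Lemma \ref{sup} the $v_n$ are uniformly bounded, and by Theorem \ref{th1} they are bounded in $W^2_p(\Omega)$. A subsequence converges in $C^1(\bar\Omega)$ to some $v\in W^2_p(\Omega)$ vanishing on $\partial\Omega$.

The functions $H[v_n]$ are bounded in $L_p(\Omega)$. They vanish outside the sets $\{\bar G>n\}\cup\{P[v_n]\ge n\}$, whose measures tend to $0$. Since $p>d$, it follows that $H[v_n]\to0$ in $L_d(\Omega)$. Put $E(M,x)=H(v(x),Dv(x),M,x)$. Then
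$$
|E[v_n]|\le|H[v_n]|+\omega\big(|v_n-v|+|Dv_n-Dv|\big)\to0\quad\text{in }L_d(\Omega),
$$
and Lemma \ref{limit} gives $H[v]=E[v]=0$.
\end{proof}

\section{Appendix}

We state the classical results used above. Functions of class $W^2_{d,\loc}$ are taken continuous. They have second-order Taylor expansions almost everywhere \cite{CZ}. An inequality $P^+_\nu[w]\ge-f$ means that $a:D^2w\ge-f$ for some measurable $\bS_\nu$-valued $a$, so the linear theory applies to it. Constants depend only on $d$ and $\nu$ unless we say otherwise. We use the statements in other balls by scaling and covering.

\medskip\noindent
(A1) \emph{Aleksandrov's estimate} \cite[Theorem 9.1]{GT}. Let $D$ be bounded and open, $w\in C(\bar D)\cap W^2_{d,\loc}(D)$, and $P^+_\nu[w]+K_0|Dw|\ge-f$. Then
$$
\sup_Dw\le\sup_{\partial D}w+N(d,\nu,K_0,\diam D)\|f\|_{L_d(D)} .
$$

\medskip\noindent
(A2) \emph{The Krylov--Safonov estimates} \cite[Theorem 9.20 and Corollary 9.24]{GT}. Let $w\in W^2_d(B_2)$. If $w\ge0$ and $P^+_\nu[w]\ge0$, then for each $q>0$
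$$
\sup_{B_1}w\le N_q\Big(\int_{B_2}w^q\,dx\Big)^{1/q}.
$$
If $P^-_\nu[w]\le f$ and $P^+_\nu[w]\ge-f$, then for some $\alpha>0$
$$
\|w\|_{C^\alpha(B_1)}\le N\big(\sup_{B_2}|w|+\|f\|_{L_d(B_2)}\big).
$$

\medskip\noindent
(A3) \emph{The $W^2_\varepsilon$ estimate} (\cite[Lemma 7.8]{CC}, going back to Lin \cite{Li}). There is $\gamma>0$ with the following property. Let $w\in W^2_d(B_2)$, $P^-_\nu[w]\le f$, and $t>0$. Then for every $x\in B_1$ outside a set of measure at most
$$
Nt^{-\gamma}\big(\sup_{B_2}|w|+\|f\|_{L_d(B_2)}\big)^\gamma
$$
there is an affine $\ell$ such that $\ell(x)=w(x)$ and $w(y)\ge\ell(y)-t|y-x|^2$ in $B_2$.

The cited lemma covers smooth $w$, with $f=(P^-_\nu[w])_+$. In general, approximate $w$ by smooth functions in $W^2_d(B_2)$. A point that is good for infinitely many of them is good for $w$.

\medskip\noindent
(A4) \emph{Classical solvability of Bellman's equation} \cite[Theorem 17.18]{GT}. Let $\Omega$ be bounded and satisfy the exterior ball condition, and let $g\in C(\partial\Omega)$. Let $a_k\in\bS_\nu$, $k\ge1$, be constant matrices, and let $f_k$ be a bounded sequence in $C^2(\bar\Omega)$. Then there is $v\in C^2(\Omega)\cap C(\bar\Omega)$ such that
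$$
\sup_k\,(a_k:D^2v+f_k)=0\ \text{ in }\Omega,\qquad v=g\ \text{ on }\partial\Omega .
$$

\medskip\noindent
(A5) \emph{The Evans--Krylov estimate, inside and at a flat boundary.} Let $\Phi\in\cC_\nu$, $c\in[0,1]$, and $D=B_1\cap\{y_d>-c\}$. Let $v$ be a bounded viscosity solution of $\Phi(D^2v)=0$ in $D$ that vanishes continuously on $B_{3/4}\cap\{y_d=-c\}$. Then $v\in C^2(D)$, and $|D^2v|\le N\sup_D|v|$ in $D\cap B_{1/2}$.

The interior estimate is \cite[Theorem 6.6]{CC}. Near the plane one applies it to $v$ minus its tangent plane at the nearest boundary point. The required quadratic bound for this difference is Krylov's boundary estimate \cite{Kr83}, in the form given for viscosity solutions in \cite[Theorem 1.2]{SS}.

\end{document}
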